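\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Bot}{\mathsf{Bot}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{Packing Unsatisfiable Subinstances Fractionally}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An instance of a constraint satisfaction problem is far from satisfiable if it has a large fractional packing of unsatisfiable subinstances. We determine the finite templates for which the converse holds. The number of constraints that must be deleted is bounded by a function of the fractional packing number if and only if the core of the template has a near-unanimity polymorphism.

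For such templates we prove a stronger statement, in which one bounded set of constraints serves all partial assignments at once. This extends the duality between directed multicuts and fractional multiflows from paths to arbitrary refutations.
\end{abstract}

\section{Introduction}

Many theorems in combinatorics assert that the only reason why a family of obstructions cannot be destroyed cheaply is that there are many obstructions with little overlap. The theorem of Erd\H{o}s and P\'osa \cite{ep} on cycles is the prototype. Some overlap often has to be permitted, as in Reed's theorem \cite{reed} on odd cycles. Odd cycles are the obstructions to $2$-colouring, so one is led to ask which constraint satisfaction problems admit a duality of this kind. We answer this question for fractional packings.

A {\it template} $H$ is a nonempty finite set, called its domain, together with finitely many relations on it. An {\it instance} $I$ of $H$ has finitely many variables and a finite list of {\it constraints}, with repetitions allowed. Each constraint requires a tuple of variables to take a value in a specified relation of $H$. An {\it obstruction} is a set of constraints that cannot be satisfied simultaneously.

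Let $\tau(I)$ be the least number of constraints whose deletion makes $I$ satisfiable. Let $\nu^*(I)$ be the largest total weight of a nonnegative weighting of the obstructions in which every constraint lies in obstructions of total weight at most one. Clearly $\nu^*(I)\le\tau(I)$. We say that $H$ has the {\it fractional Erd\H{o}s-P\'osa property} if there is a function $f$ such that $\tau(I)\le f(k)$ whenever $k$ is a positive integer and $I$ is an instance with $\nu^*(I)<k$.

Packing-covering bounds are known for templates that encode cut problems. Menger's theorem treats Boolean implications with constants. Multicut theorems were applied to $2$-colouring by Garg, Vazirani and Yannakakis \cite{gvy}, and to 2-SAT by Klein, Plotkin, Rao and Tardos \cite{kprt}. In these cases a minimal obstruction is a union of a bounded number of paths. Over larger domains this fails, because every step of a chain of implications can depend on a refutation of its own.

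General templates are usually classified by their {\it polymorphisms}, the operations on the domain that preserve every relation when applied coordinatewise. An operation $\omega$ of arity at least three is a {\it near-unanimity operation} if it returns $a$ whenever all but at most one of its arguments equal $a$. The {\it core} of $H$ is a smallest induced substructure to which $H$ maps homomorphically. Passing to the core does not change the obstructions of any instance.

Barto, Kozik and Willard \cite{bkw} proved that templates with a near-unanimity polymorphism have refutations of bounded path-width. Dalmau et al.\ \cite{dkkmmo} gave them robust algorithms with polynomial loss; the number of constraints that these algorithms may violate grows with the size of the instance. In the other direction, Dalmau, Krokhin and Manokaran \cite{dkm} proved that, for templates with equality and constants, such a polymorphism is necessary for approximating $\tau$ within a constant factor unless P $=$ NP. These results do not bound $\tau$ in terms of a packing number, and we know of no earlier classification of the templates for which such a bound exists. Our main theorem gives one.

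\begin{theorem}\label{main}
A template has the fractional Erd\H{o}s-P\'osa property if and only if its core has a near-unanimity polymorphism.
\end{theorem}

Sufficiency is the hard direction. We prove it in the following stronger form.

\begin{theorem}\label{rooted}
For every template $H$ with a near-unanimity polymorphism and every $K>0$, there is an integer $\xi$ with the following property. Let the constraints of an instance $I$ of $H$ have nonnegative weights of sum at most $K$. Then there is a set $Z$ of at most $\xi$ constraints such that every partial assignment that extends to a solution of each set of constraints of weight less than one also extends to a solution of $I-Z$.
\end{theorem}

For Boolean implications, Theorem \ref{rooted} says that the minimum size of a directed multicut is bounded by a function of the maximum fractional multiflow. This case is due to Cheriyan, Karloff and Rabani \cite{ckr}, and their bound was improved by Gupta \cite{gupta}. Their bounds are polynomial, while ours grows very fast.

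No fixed denominator can replace fractional packing in Theorem \ref{main}. Fix $c\ge1$, and consider the Boolean template consisting of the two constants and the relation $\bigwedge_{i=1}^{c+1}(y_i\to z_i)$. It has a majority polymorphism. Take $m>c$ variable-disjoint chains of implications from true to false, and let each set of $c+1$ chains have one constraint in common. Then $\tau\ge m/(c+1)$, but any $c+1$ obstructions share a constraint. We do not know whether a denominator depending on the template always suffices.

\subsection{Applications of Theorem \ref{main}}

Theorem \ref{main} shows that 2-SAT has the fractional Erd\H{o}s-P\'osa property, while Horn 3-SAT and systems of three-variable linear equations over a finite field do not. So the property does not follow from solvability in polynomial time, or even from solvability by local consistency. We record two further consequences.

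\begin{corollary}
It is decidable whether a given template has the fractional Erd\H{o}s-P\'osa property.
\end{corollary}

\begin{proof}
Barto \cite{barto} proved that the existence of a near-unanimity polymorphism is decidable. Apply this to the core.
\end{proof}

\begin{corollary}
Let $G$ be a graph, possibly with loops. The template for list $G$-colouring, which consists of $G$ and all unary relations, has the fractional Erd\H{o}s-P\'osa property if and only if $G$ is a bi-arc graph.
\end{corollary}

\begin{proof}
This template is a core. By \cite{bfhhm}, it has a near-unanimity polymorphism exactly when $G$ is a bi-arc graph.
\end{proof}

\section{Proof sketch and organization of the paper}

The {\it cost} of an event is the least weight of a set of constraints that rules it out. We want to delete few constraints so that every partial assignment that is still ruled out has small cost. We regard each constraint as one variable, whose value is the tuple assigned to its scope.

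\subsection{Step 1: reducing to links}
A {\it link} is an implication between two variables that behaves like an implication in a lattice. A refutation can be unfolded into a tree with boundedly many branches. Long branches are repetitive, and implications that can be repeated come from links. So it suffices to destroy the expensive links. This step is done in Section \ref{sec:reduce}, using the algebraic lemmas of Section \ref{sec:absorption}.

\subsection{Step 2: cutting one link}
We measure cost from one end of the link and choose a random threshold. In a cut problem, single edges would cross the threshold. Here it can be crossed by a large block of constraints. We show in Section \ref{sec:links} that a minimal block rules out a value at every one of its members. Destroying the blocks is therefore a problem of the original kind, in which one more value of each member is protected. Since there are boundedly many values, this recursion has bounded depth.

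\subsection{Step 3: cutting all links}
We repeat Step 2 while an expensive link remains. As in Gupta's argument \cite{gupta}, each cut is charged to the pairs that it disconnects. This requires a set of substantial weight near each end of the link, which is also found in Section \ref{sec:links}. The cuts are made in Section \ref{sec:cut}. Section \ref{sec:final} completes the proofs of both theorems.

\section{Notations}

Until Section \ref{sec:final} we fix a finite set $A$ and a near-unanimity operation $\omega$ on $A$ of arity $n$. Put
$$d=n-1,\qquad \alpha=|A|,\qquad s=2^\alpha.$$
All constants may depend on $A$ and $\omega$. For $R\subseteq A^V$, we denote its projections to one and two coordinates by $R_v$ and $R_{uv}$. A {\it cylinder} is a subset of $A^V$ obtained by prescribing the values of some coordinates, possibly none.

A {\it subuniverse} is a subset of a power of $A$ that is closed under $\omega$. A subuniverse $R'\subseteq R$ {\it absorbs} the subuniverse $R$ if $\omega(r_1,\dots,r_n)\in R'$ whenever all $r_i$ are in $R$ and at most one is outside $R'$. This is the notion of absorption of Barto and Kozik \cite{bk}, for a fixed operation. It is preserved by intersections and by images and preimages under surjective projections. The intersection of $R$ with a cylinder absorbs $R$. We use two standard facts.
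\begin{itemize}
\item[(N1)] If finitely many absorbing subuniverses of a nonempty subuniverse have empty intersection, then so do some $d$ or fewer of them.
\item[(N2)] If a cylinder is disjoint from a subuniverse, then it is contained in a cylinder that prescribes at most $d$ values and is disjoint from that subuniverse \cite{bp}.
\end{itemize}
To see (N1), suppose a minimal family has at least $n$ members, and apply $\omega$ to points $r_1,\dots,r_n$, where $r_i$ misses only the $i$-th member. Fact (N2) follows from (N1).

A {\it system} consists of a finite set $V$, a subuniverse $\cR\subseteq A^V$, and, for each $v\in V$, a subuniverse $U_v\subseteq A$ and a weight $x(v)\ge0$. For $L\subseteq V$, let $x(L)=\sum_{v\in L}x(v)$ and
$$\Sol(L)=\{\sigma\in\cR:\sigma_v\in U_v\text{ for all }v\in L\}.$$
We say that $L$ {\it refutes} $\cX\subseteq A^V$ if $\Sol(L)\cap\cX=\emptyset$. The {\it cost} $\mu(\cX)$ is the least weight of a set that refutes $\cX$, and is $\infty$ if there is no such set. The function $\mu$ is monotone and subadditive. We describe subsets of $A^V$ by conditions on $\sigma$, and we write
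$$m(v,B)=\mu(\sigma_v\notin B).$$

A set $L$ is {\it $\varepsilon$-tame} if every cylinder it refutes has cost at most $\varepsilon$. Every set that is refuted by such an $L$ and depends on at most $r$ coordinates has cost at most $\alpha^r\varepsilon$. Subsets of $\varepsilon$-tame sets are $\varepsilon$-tame, and so are sets of weight at most $\varepsilon$.

A partition $(L_0,L_1)$ of $L$, with empty parts allowed, is {\it $\delta$-regular} if $L_1$ is $\delta$-tame and $m(v,\Sol(L)_v)\le\delta$ for every $v\in L_0$.

\section{Using absorption}\label{sec:absorption}

This section contains three algebraic lemmas. The first is a special case of a theorem in \cite{bkw}, and the second is a form of the known relation between absorption and local consistency \cite{bkw,kozik}. We include proofs, which use the method of tree patterns from that literature.

\begin{lemma}\label{loop}
Let $B\subseteq A$ be a nonempty subuniverse. Let $R\subseteq B^k$ be a subuniverse containing all constant tuples of $B^k$. If $R'$ absorbs $R$ and projects onto $B$ in every coordinate, then $R'$ contains a constant tuple.
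\end{lemma}

\begin{proof}
We use induction on $|B|$, and may assume $|B|>1$.

A {\it formula} is an instance over $B$ with constraint relations $R'$ and $R$ whose incidence graph is a tree, together with a root variable and a set of marked variables. For a formula $f$ and $C\subseteq B$, let $f(C)$ be the set of root values of the solutions whose marked variables lie in $C$. Note that $f(B)=B$. Attaching a copy of $f$ by its root to each marked variable of $f'$, and keeping only the marks of the copies, gives a formula $f'f$ with $(f'f)(C)=f'(f(C))$. Let $\bar f$ be obtained from $f$ by replacing every $R'$ by $R$. Then $C\cup f(C)\subseteq\bar f(C)$.

Consider the nonempty proper subuniverses of $B$, and say that $C$ reaches $C'$ if $C'=f(C)$ for some $f$. Choose $C$ so that it is reached by every set it reaches, and subject to this, $|C|$ is maximum.

We show that every $C'=f(C)$ reached by $C$ is contained in $C$. Take $f'$ with $f'(C')=C$, and put $g=f'f$. By maximality, $\bar g(C)$ is $C$ or $B$. Suppose it is $B$, and let $b\in B$. For $1\le j\le n$ we have $b\in(g^{j-1}\bar g g^{n-j})(C)$. Apply $\omega$ to $n$ solutions witnessing this. Each constraint of $g^n$ is weakened in at most one of them, so absorption gives $b\in g^n(C)=C$. This is impossible since $C\ne B$. Hence $C'\subseteq\bar g(C)=C$.

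So $f(C)$ meets $C$ whenever it is nonempty. Marking variables one at a time, we see that every formula has a solution with all values in $C$. Let $C^*$ be the set of values that occur at the root of such a solution for every formula. Formulas can be glued at their roots, so $C^*$ is the set of these root values for a single formula. Thus it is a nonempty subuniverse. Attaching that formula to each variable of an $R'$-constraint shows that $R'\cap(C^*)^k$ projects onto $C^*$ in every coordinate. Now apply the induction hypothesis to $C^*$.
\end{proof}

Let $\cS\subseteq A^V$ be a subuniverse and $W\subseteq V$. Let $B_w\subseteq A$ be a subuniverse for each $w\in W$. For $T\subseteq W$, put
$$\cS[T]=\{\sigma\in\cS:\sigma_w\in B_w\text{ for all }w\in T\}.$$
Assume that $\cS[W]$ is nonempty and $\cS[W]_w=B_w$ for every $w\in W$.

A {\it pattern} is a finite tree in which each vertex $i$ is labelled by a set $T_i\subseteq W$ of size at most $d$, and each edge $ij$ by an element of $T_i\cap T_j$. A {\it realization} assigns some $\sigma^i\in\cS[T_i]$ to each vertex $i$, so that $\sigma^i$ and $\sigma^j$ agree at the label of each edge $ij$. By our assumption, every realization of a subtree extends to the whole pattern.

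\begin{lemma}\label{tree}
In this setting, let $\cP$ absorb $\cS$ and be disjoint from $\cS[W]$. Then some pattern has no realization with every $\sigma^i$ in $\cP$.
\end{lemma}

\begin{proof}
Suppose not. Consider families of sets $\cP^T\subseteq\cP$, indexed by the possible vertex labels, such that $\cP^T$ absorbs $\cS[T]$. Call a realization {\it good} if $\sigma^i\in\cP^{T_i}$ for all $i$. Choose a minimal family for which every pattern has a good realization.

Fix a pattern and a vertex with label $T$. The tuples taken by this vertex in good realizations form a subuniverse absorbing $\cS[T]$. It could replace $\cP^T$, since the fixed pattern can be attached at every vertex with label $T$ of any other pattern. By minimality it equals $\cP^T$. In particular, patterns with two vertices show that $B'_w=(\cP^T)_w$ is the same for all $T$ containing $w$.

Suppose $|B'_w|>1$. By minimality, for each $a\in B'_w$ some pattern has no good realization in which $\sigma^i_w=a$ whenever $w\in T_i$. Each of these patterns has a label containing $w$, so they can be joined into one pattern by edges labelled $w$. Consider the tuples $(\sigma^i_w:w\in T_i)$ with all entries in $B'_w$. Let $R$ consist of those given by realizations, and $R'$ of those given by good realizations. Assigning one member of $\cS[W]$ to all vertices shows that $R$ contains all constant tuples over $B'_w$. By Lemma \ref{loop}, $R'$ contains a constant tuple, a contradiction.

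Hence $B'_w=\{a_w\}$ for each $w$. Any $d$ or fewer of the values $a_w$ are taken simultaneously by a member of $\cP$. By (N2), $\cP$ meets $\cS[W]$, a contradiction.
\end{proof}

A {\it polynomial} of a subuniverse $B$ is an operation given by an expression in $\omega$, variables, and constants from $B$. The next proof adapts the pseudo-meet construction of tame congruence theory \cite{hm}.

\begin{lemma}\label{two}
Let $B\subseteq A$ be a subuniverse, and let $\preceq$ be a quasi-order on $B$ that is a subuniverse of $A^2$. Let $a,b\in B$ with $a\not\preceq b$. Then there are elements $0,1\in B$ with $1\not\preceq0$ and unary polynomials $e,p$ of $B$ such that $e$ retracts $B$ onto $\{0,1\}$, $p(a)=1$ and $p(b)=0$.
\end{lemma}

\begin{proof}
Every polynomial preserves $\preceq$. Call $(a',b')$ {\it eligible} if it is the image of $(a,b)$ under a unary polynomial and $a'\not\preceq b'$. Choose a polynomial retraction $e$ whose image $U$ contains an eligible pair, with $U$ minimal. Choose an eligible pair $(1,0)$ in $U$ such that each of its eligible polynomial images in $U$ can be mapped back to it by a polynomial. Then the following holds.
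\begin{itemize}
\item[$(*)$] If $f$ is a polynomial with $f(U)\subseteq U$ and $f(1)\not\preceq f(0)$, then $f$ permutes $U$.
\end{itemize}
Indeed, let $f'$ map $(f(1),f(0))$ back. An idempotent power of $ef'fe$ fixes $0$ and $1$, so its image is $U$. Hence $f$ is injective on $U$.

Put $\omega'=e\omega$, and use exponents for repeated arguments. Let $j$ be least with $\omega'(1^{j+1},0^{n-j-1})\not\preceq0$, and put $h(y)=\omega'(1^j,y,0^{n-j-1})$. Then $h(0)\preceq0$ and $h(1)\not\preceq0$, so $h$ permutes $U$. Its inverse is a power of $h$, so $\kappa=h^{-1}(0)$ satisfies $\kappa\preceq0$.

For $u,y\in U$, let $u*y$ be the result of applying $y\mapsto h^{-1}\omega'(u^j,y,0^{n-j-1})$ to $y$ exactly $|U|!$ times. Then
$$1*y=y,\qquad 0*y=\kappa,\qquad u*(u*y)=u*y.$$
By $(*)$, the map $u\mapsto u*1$ permutes $U$. So each $z\in U-\{1\}$ equals $u*1$ for some $u\ne1$, and then $u*z=z=1*z$. Thus $y\mapsto y*z$ is not a permutation, and $(*)$ gives $z\preceq\kappa\preceq0$.

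Symmetrically, $1\preceq z$ for each $z\in U-\{0\}$. Since $1\not\preceq0$, we have $U=\{0,1\}$.
\end{proof}

\section{Pieces and links}\label{sec:links}

The goal of this section is to prove Lemmas \ref{local} and \ref{landmarks}, which describe how a link passes a threshold. Fix a system and a set $L\subseteq V$.

\subsection{Pieces and frames}

A piece is an unfolded copy of part of $L$, in which some unary consequences of $L$ may be assumed. Formally, a {\it piece over $L$} is a tuple $\Pi=(N,\pi,\cQ,\Lambda,\cB)$ as follows.
\begin{itemize}
\item $N$ is a finite set of {\it nodes}, and $\pi$ maps $N$ to $V$.
\item $\cQ\subseteq A^N$ is a subuniverse containing $\sigma\circ\pi$ for every $\sigma\in\cR$.
\item $\Lambda\subseteq N$ and $\pi(\Lambda)\subseteq L$.
\item $\cB$ is a set of {\it lists}. A list is a pair $(w,B)$, where $w\in N$ and $B\subseteq A$ is a subuniverse containing $\Sol(L)_{\pi(w)}$.
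\end{itemize}
Let $\Sol(\Pi)$ consist of the $\phi\in\cQ$ such that $\phi_z\in U_{\pi(z)}$ for all $z\in\Lambda$ and $\phi_w\in B$ for all $(w,B)\in\cB$. It contains $\sigma\circ\pi$ for every $\sigma\in\Sol(L)$.

The {\it cost} of a list $(w,B)$ is $m(w,B)=m(\pi(w),B)$. The list is {\it exact} if $B=\Sol(\Pi)_w$. The weight of a set of nodes is the weight of its image under $\pi$. Define
$$\beta(\Pi)=\max_{w,w'\in N}\mu\big((\sigma_{\pi(w)},\sigma_{\pi(w')})\notin\Sol(\Pi)_{ww'}\big).$$
Exact lists have cost at most $\beta(\Pi)$.

Let $\lambda$ be the total cost of the lists in $\cB$. If $\sigma\in\Sol(\pi(\Lambda))$ and $\sigma\circ\pi$ respects these lists, then $\sigma\circ\pi\in\Sol(\Pi)$. Therefore
\begin{equation}\label{beta}
\beta(\Pi)\le x(\Lambda)+\lambda,\qquad\text{and}\qquad
\beta(\Pi)\le\alpha^{|\cB|+2}\varepsilon+\lambda\ \text{ if $\pi(\Lambda)$ is $\varepsilon$-tame.}
\end{equation}

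A {\it frame} of $\Pi$ consists of the following.
\begin{itemize}
\item Constants $\psi^1,\dots,\psi^\alpha\in\Sol(\Pi)$ and nonempty sets $\Top,\Bot\subseteq\Sol(\Pi)$.
\item Operations $p,\vee,\wedge,M$ on $A^N$ of arities $1,2,2,3$. Each is given by an expression in $\omega$, variables and these constants, and $M(\phi,\phi,\phi')$ does not depend on $\phi'$.
\end{itemize}
No lattice identities are assumed. The operations act separately at each node, and we use the same symbols for the action at a node. They preserve every subuniverse containing $\Sol(\Pi)$. At a node $w$ they preserve every subuniverse containing $\Sol(\Pi)_w$.

Let $B\supseteq\Sol(\Pi)_w$ be a subuniverse of $A$. A {\it filter} of $B$ at $w$ is an absorbing subuniverse $F$ of $B$ that contains
$$\Top_w,\quad F\vee B,\quad B\vee F,\quad F\wedge F,\quad M(F,B,F).$$
An {\it ideal} of $B$ at $w$ is an absorbing subuniverse $G$ of $B$ that contains
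$$\Bot_w,\quad G\wedge B,\quad B\wedge G,\quad G\vee G,\quad M(B,G,G).$$
The {\it image} at $w'$ of a set $S$ at $w$ is $\{\phi_{w'}:\phi\in\Sol(\Pi),\ \phi_w\in S\}$. Since the operations preserve $\Sol(\Pi)$, the image of a filter is a filter of $\Sol(\Pi)_{w'}$. The same holds for ideals.

A {\it link} in a piece with a frame consists of two lists $(u,B_u),(v,B_v)\in\cB$, a filter $F$ of $B_u$ and an ideal $G$ of $B_v$, such that $\Sol(\Pi)_{uv}$ is disjoint from $F\times G$. An {\it exit} of the link is a set that is disjoint from $G$ and is a filter at $v$ of some subuniverse $B$ with $\Sol(\Pi)_v\subseteq B\subseteq B_v$. For example, the image of $F$ at $v$ is an exit.

A link is {\it plain} if its piece has no other lists and deleting its lists does not change $\Sol(\Pi)$. Write $p_w$ for the action of $p$ at $w$, and put $\bar F=p_u^{-1}(F)$ and $\bar G=p_v^{-1}(G)$. The {\it trace} of the link is $(\pi(u),B_u,\bar F,\pi(v),B_v,\bar G)$. Its {\it cost} is $\mu(\sigma_{\pi(u)}\in\bar F,\ \sigma_{\pi(v)}\in\bar G)$.

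\subsection{Clocks}

A {\it clock} assigns a real number $t(v,S)$ to each $v\in V$ and $S\subseteq A$, so that
$$t(v',S')\le t(v,S)+\mu(\sigma_v\in S,\ \sigma_{v'}\notin S')$$
for all $v,S,v',S'$. In particular, $t(v,S)$ does not increase when $S$ grows. The numbers $t(v,S)$ are the {\it times} of $v$. For a real $\theta$, let $\dist_\theta(v)$ be the distance from $\theta$ to the nearest time of $v$.

Given $D$, call $(v,B)$ {\it critical} if $B\subseteq A$ and $\dist_\theta(v)/(2D)<m(v,B)<\infty$. For $Y\subseteq V$, let $\Psi_\theta(Y)$ be the sum of $x(v)/m(v,B)$ over the critical pairs with $v\in Y$. Each $v$ has at most $s$ times. So if $\theta$ is uniform in an interval of length $\ell$, then
\begin{equation}\label{average}
\Pr\big(\dist_\theta(v)<y\big)\le\frac{2sy}{\ell}\quad(y\ge0),
\qquad\text{and hence}\qquad
\mathbb E\,\Psi_\theta(Y)\le\frac{4Ds^2x(Y)}{\ell}.
\end{equation}

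For a node $w$ of a piece with a frame, put $\dist_\theta(w)=\dist_\theta(\pi(w))$ and $t_p(w,S)=t(\pi(w),p_w^{-1}(S))$. Suppose $S'$ contains the image at $w'$ of a set $S$ at $w$. Since $p$ preserves $\Sol(\Pi)$, the same relation holds between $p_{w'}^{-1}(S')$ and $p_w^{-1}(S)$. Thus
\begin{equation}\label{step}
t_p(w',S')\le t_p(w,S)+\beta(\Pi).
\end{equation}

A link {\it crosses} $\theta$ if $t_p(u,F)<\theta<t_p(v,F')$ for every exit $F'$. It {\it spans} a closed interval if it crosses every interior point.

\subsection{Minimal pieces}

\begin{lemma}\label{local}
Let $q$ be a positive integer, $D=q+d+2$, and $0<\delta\le\infty$. Let $\theta$ be a real number that is not a time. Call a list $(w,B)$ {\rm free} if its cost is at most $\min\{\delta,\dist_\theta(w)/(2D)\}$.

Let $\Pi_0=(N,\pi,\cQ,\Lambda_0,\cB_0)$ have at most $q$ lists, all free, and a link crossing $\theta$. Then there is a piece $\Pi=(N,\pi,\cQ,\Lambda,\cB)$ with $\Lambda\subseteq\Lambda_0$ and $\Sol(\Pi_0)\subseteq\Sol(\Pi)$ that has at most $D$ lists, all free, and has a link $(F,G)$ crossing $\theta$ for the same frame. Moreover, with $\beta=\beta(\Pi)$, the following hold.
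\begin{enumerate}
\item For each $z\in\Lambda$, the list $(z,\Sol(\Pi)_z)$ is not free.
\item For each $z\in\Lambda$, the images $P_z$ of $F$ and $Q_z$ of $G$ at $z$ are disjoint, and $t_p(z,P_z)<\theta+\beta$.
\item $0<\beta\le2x(\Lambda)$. If $\pi(\Lambda)$ is $\varepsilon$-tame, then $\beta\le2\alpha^{D+2}\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\Pi=(N,\pi,\cQ,\Lambda,\cB)$ {\it admissible} if $\Lambda\subseteq\Lambda_0$, $\Sol(\Pi_0)\subseteq\Sol(\Pi)$, all lists are free, and $\cB-\cB_0$ consists of at most $d+2$ exact lists. Choose an admissible piece with a link crossing $\theta$ so that $|\Lambda|$ is minimum, and subject to this, $|\cB|$ is minimum. Let the link consist of $(u,B_u),F,(v,B_v),G$.

\medskip\noindent{\bf Claim 1:} Statement 1 holds.

\noindent{\bf Proof of Claim 1:}
Suppose $z\in\Lambda$ has a free exact list. Let $W$ consist of $z$ and the nodes of the lists in $\cB-\cB_0$. Give each node of $W$ its exact list. Let $\cS$ be the solution set obtained by deleting $z$ from $\Lambda$ and keeping only the lists in $\cB\cap\cB_0$ and the two lists of the link. Then $\cS[W]=\Sol(\Pi)$.

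For $T\subseteq W$ with $|T|\le d$, the set $\cS[T]$ is the solution set of a piece with the smaller set $\Lambda-\{z\}$. This piece is admissible, since an imposed exact list stays exact when the solution set grows. So it has no link crossing $\theta$.

By Lemma \ref{tree}, some pattern has no realization with $\sigma^i_u\in F$ and $\sigma^i_v\in G$ for all $i$. Suppose that for all vertices $i,j$ there is a realization $r_{ij}$ with $\sigma^i_u\in F$ and $\sigma^j_v\in G$. The frame acts on realizations, and $\bigwedge_j\bigvee_i r_{ij}$, bracketed in any way, satisfies all the conditions at once. This is impossible, so some pair $i,j$ has no such realization.

Let $T_1,\dots,T_k$ be the vertex labels on the path from $i$ to $j$, and $w_1,\dots,w_{k-1}$ its edge labels. Put $w_0=u$, $w_k=v$ and $G_k=G$. For $l=k,\dots,1$, let $G_{l-1}$ be the image of $G_l$ at $w_{l-1}$ in $\cS[T_l]$. These sets are ideals. Realizations of the path extend to the pattern, so $F_0=F$ is disjoint from $G_0$.

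Suppose the filter $F_{l-1}$ is disjoint from $G_{l-1}$ and $t_p(w_{l-1},F_{l-1})<\theta$. Then $(F_{l-1},G_l)$ is a link in the piece of $\cS[T_l]$. It does not cross $\theta$, so it has an exit $F_l$ with $t_p(w_l,F_l)<\theta$. If $l<k$, the list at $w_l$ is exact, so $F_l$ is a filter of that list and we can continue. Finally, $F_k$ is an exit of the link in $\Pi$, a contradiction. $\Box$

\medskip\noindent{\bf Claim 2:} If $w$ belongs to $\Lambda$ or carries a list, then the images $P_w$ and $Q_w$ of $F$ and $G$ are disjoint.

\noindent{\bf Proof of Claim 2:}
Otherwise there are $\phi,\phi'\in\Sol(\Pi)$ with $\phi_u\in F$, $\phi'_v\in G$ and $\phi_w=\phi'_w$. Clearly $w\notin\{u,v\}$. Obtain an admissible piece $\Pi'$ by deleting $w$ from $\Lambda$, or by deleting a list at $w$. Enlarging the solution set creates no new exits. So by minimality, $(F,G)$ is not a link in $\Pi'$. Take $\chi\in\Sol(\Pi')$ with $\chi_u\in F$ and $\chi_v\in G$.

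The tuple $M(\phi,\phi',\chi)$ lies in $\Sol(\Pi')$. At $w$ it agrees with $M(\phi,\phi,\phi)\in\Sol(\Pi)$, so it lies in $\Sol(\Pi)$. Its value at $u$ is in $M(F,B_u,F)\subseteq F$, and its value at $v$ is in $M(B_v,G,G)\subseteq G$. This contradicts the definition of a link. $\Box$

\medskip
For $w$ as in Claim 2, the image of $P_w$ at $v$ is an exit. Two applications of (\ref{step}) give $|t_p(w,P_w)-\theta|<\beta$. This proves Statement 2 and shows that $\beta>0$. It also shows that each list has cost at most $\beta/(2D)$, so $\lambda\le\beta/2$. Since free lists have finite cost, $\beta$ is finite, and Statement 3 follows from (\ref{beta}).
\end{proof}

\subsection{Landmarks}

Suppose a link in $\Pi$ spans an interval $J$ of length $\ell$. A node $z\in\Lambda$ is a {\it landmark} if some subuniverse $B\supseteq\Sol(\Pi)_z$ with $m(z,B)\le\ell$ has a filter $P$ and an ideal $Q$ such that $P\cap Q=\emptyset$ and $t_p(z,P)\le\max J$.

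\begin{lemma}\label{landmarks}
For all $K,\ell>0$ and every positive integer $q$, there are $\delta,\gamma>0$ with the following property. Suppose $x(V)\le K$ and $L$ has a $\delta$-regular partition $(L_0,L_1)$. Let $\Pi$ be a piece over $L$ with at most $q$ lists, each of cost at most $\delta$. If a link in $\Pi$ spans an interval $J$ of length $\ell$, then the set of landmarks has weight at least $\gamma$.
\end{lemma}

\begin{proof}
We add the hypothesis that every element of $\pi(\Lambda)\cap L_0$ has fewer than $k$ times in $J$, and use induction on $k$. The case $k=s+1$ is the lemma. We may assume $K\ge\ell$.

If $k=0$, then $\pi(\Lambda)\subseteq L_1$. By (\ref{beta}) and (\ref{step}), $\ell\le(\alpha^{q+2}+q)\delta$. So this case does not occur when $\delta$ is small.

Let $k\ge1$. Put $D=q+d+2$, $\zeta=s^4\alpha^\alpha$ and $\ell'=\ell^2/(300K\zeta)$. Let $\delta',\gamma'$ be given by the induction hypothesis for $K,\ell',2D$ and $k-1$. Choose $0<\delta\le\delta'$ with $2D\delta<\ell'$ and $24qsD\delta\le\ell$. Put
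$$\gamma=\min\{\gamma',\ \delta/2,\ \ell/(96Ds^2)\}.$$

Choose $\theta$ uniformly in the middle third of $J$. By (\ref{average}), with probability at least $1/2$ all lists of $\Pi$ are free and Lemma \ref{local} applies. Denote the resulting piece by $\Pi_\theta$ and its set $\Lambda$ by $\Lambda_\theta$. There are finitely many possible outcomes, so we may choose them measurably. One of two cases holds.

\medskip\noindent{\bf Case 1:} With probability at least $1/4$, $\Pi_\theta$ is defined and $x(\Lambda_\theta)\le\ell/6$.

For such $\theta$ we have $\beta(\Pi_\theta)\le\ell/3$. So each $z\in\Lambda_\theta$ is a landmark, witnessed by $B_z=\Sol(\Pi_\theta)_z$, $P_z$ and $Q_z$. Let $Y$ be the image under $\pi$ of the set of landmarks.

We have $m(z,B_z)\le\beta(\Pi_\theta)\le2x(\Lambda_\theta)$. If one of these costs exceeds $\delta$, then $x(Y)\ge\delta/2$. Otherwise all the pairs $(\pi(z),B_z)$ are critical, because the lists are not free. Then $\Psi_\theta(Y)\ge1/2$ for each such $\theta$. By (\ref{average}), $1/8\le12Ds^2x(Y)/\ell$. In either event $x(Y)\ge\gamma$.

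\medskip\noindent{\bf Case 2:} With probability at least $1/4$, $\Pi_\theta$ is defined and $x(\Lambda_\theta)>\ell/6$.

By averaging, some element of $V$ lies in $\pi(\Lambda_\theta)$ for a set of $\theta$ of measure at least $\ell^2/(72K)$. Define the {\it type} of $z\in\Lambda_\theta$ to be
$$\big(\Sol(\Pi_\theta)_z,\ P_z,\ \Top_z,\ \Bot_z,\ \psi^1_z,\dots,\psi^\alpha_z\big).$$
There are at most $\zeta$ types. So there are $\theta_1,\theta_2$ with $\theta_2-\theta_1\ge3\ell'$, and nodes $z_i\in\Lambda_{\theta_i}$ of the same type with $\pi(z_1)=\pi(z_2)$.

Form a piece $\Pi'$ over $L$ from disjoint copies of $\Pi_{\theta_1}$ and $\Pi_{\theta_2}$, with $\cQ$ replaced by $\{(\phi,\phi')\in\cQ^2:\phi_{z_1}=\phi'_{z_2}\}$. Its frame has the constants $(\psi^i,\psi^i)$ and the same expressions as before. Its sets $\Top$ and $\Bot$ consist of the pairs from the old sets that agree at $z_1,z_2$. Since the types are equal, $\Sol(\Pi')$ projects onto each $\Sol(\Pi_{\theta_i})$, and the frame is unchanged at each node.

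The filter of the first link forces a value in $P_{z_1}=P_{z_2}$, and this set is disjoint from $Q_{z_2}$. So this filter and the ideal of the second link form a link in $\Pi'$. It has the same exits as the second link. Hence it spans the interval $J'$ of length $\ell'$ centred at $(\theta_1+\theta_2)/2$.

Let $z\in\Lambda_{\theta_i}$ with $\pi(z)\in L_0$. Its exact list in $\Pi_{\theta_i}$ contains $\Sol(L)_{\pi(z)}$, so has cost at most $\delta$. That list is not free, so $\dist_{\theta_i}(z)<2D\delta<\ell'$. Thus $\pi(z)$ has a time in $J-J'$, and has fewer than $k-1$ times in $J'$.

By the induction hypothesis, the landmarks of $\Pi'$ have weight at least $\gamma'$. Each is a copy of a landmark of $\Pi$, which proves the lemma.
\end{proof}

\section{Reducing to links}\label{sec:reduce}

In this section we show that a set with a regular partition is tame if its links are cheap. We use Simon's factorization forest theorem.

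\begin{theorem}[\cite{simon}]\label{simon}
For every finite monoid there is an integer $h$ such that each nonempty word over the monoid has a factorization tree of height at most $h$ of the following kind. The leaves are the letters of the word, in order. Each inner vertex either has two children, or has children that all evaluate to the same idempotent.
\end{theorem}

\begin{lemma}\label{reduce}
There is a constant $c\ge1$ with the following property. Let $0<\delta\le\varepsilon$, and let $L$ have a $\delta$-regular partition $(L_0,L_1)$. Suppose that every plain link over $L$ whose lists each have cost at most $\delta$ has cost at most $\varepsilon$. Then $L$ is $c\varepsilon$-tame.
\end{lemma}

\begin{proof}
Put $\cE=\Sol(L)$. If $L_0=\emptyset$, then $L$ is $\delta$-tame. If $L_0\ne\emptyset$ and $\cE=\emptyset$, then $\mu(A^V)\le\delta$. So assume that both sets are nonempty.

We use the setting of Lemma \ref{tree} with $\cS=\Sol(L_1)$, $W=L_0$ and $B_w=\cE_w$, so that $\cS[W]=\cE$. Put $\kappa=(\alpha^{2d}+d)\varepsilon$. Regularity gives the following.
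\begin{itemize}
\item[$(\dagger)$] If $|T|\le d$, then every set that is disjoint from $\cS[T]$, and depends only on $T$ and at most $d$ further coordinates, has cost at most $\kappa$.
\end{itemize}

A {\it chain} is a sequence $w_0,T_1,w_1,\dots,T_k,w_k$ with $k\ge1$, $|T_i|\le d$ and $w_{i-1},w_i\in T_i\subseteq L_0$. Its {\it relation} $R$ is the composition of the relations $\cS[T_i]_{w_{i-1}w_i}$. This is a subuniverse whose projections are $\cE_{w_0}$ and $\cE_{w_k}$. The {\it cost} of the chain is $\mu((\sigma_{w_0},\sigma_{w_k})\notin R)$.

Each chain gives a piece over $L$ without lists. For each $i$, take a copy of $(V,\cR)$ and put its copy of $L_1$ into $\Lambda$. For each $w\in T_i$, take another copy of $(V,\cR)$, put its copy of $L$ into $\Lambda$, and require it to agree with the $i$-th copy at $w$. Also require the $i$-th and $(i+1)$-th copies to agree at $w_i$. The solution set projects onto $R$ at the two end nodes.

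\medskip\noindent{\bf Claim 1:} Suppose that a chain from $w$ to $w'$ has an idempotent relation $R$, and $\cE_w=\cE_{w'}=B$. If $(a,a'),(b',b)\in R$ and $(a,b)\notin R$, then $\mu(\sigma_w=a',\sigma_{w'}=b')\le\varepsilon$.

\noindent{\bf Proof of Claim 1:}
Let $B^\circ=\{y:(y,y)\in R\}$. This is a subuniverse on which $R$ is a quasi-order. Since $R$ is idempotent and finite, each $(y,z)\in R$ has some $y^\circ\in B^\circ$ with $(y,y^\circ),(y^\circ,z)\in R$. Choose such elements $a^\circ$ for $(a,a')$ and $b^\circ$ for $(b',b)$. Then $(a^\circ,b^\circ)\notin R$. Apply Lemma \ref{two} to this pair in $B^\circ$, and obtain $0,1,e,p$.

The operation $\omega'=e\omega$ is a near-unanimity operation on $\{0,1\}$. A minimal input with value $1$ has at least two entries $1$. Replacing two of them by variables gives Boolean conjunction. Disjunction is obtained dually. Apply $e$ to the arguments of these two polynomials, and call the results $\wedge$ and $\vee$. Choose $j$ with $\omega'(1^j,0^{n-j})=0$ and $\omega'(1^{j+1},0^{n-j-1})=1$, and put
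$$M(y,y',z)=\omega'\big(e(y)^j,\ e(z),\ e(y')^{n-j-1}\big).$$
Whatever values the constants take, $M(y,y,z)$ does not depend on $z$. For $y\in B^\circ$ we have
$$1\vee y=y\vee1=1\wedge1=M(1,y,1)=1,\qquad 0\wedge y=y\wedge0=0\vee0=M(y,0,0)=0.$$

For each $y\in B^\circ$, choose a solution of the piece of the chain with value $y$ at both ends. Substitute these solutions for the constants of $p,\vee,\wedge,M$. Let $\Top$ and $\Bot$ consist of the solutions chosen for $1$ and $0$, respectively. This is a frame. At both ends it acts by the original expressions, which preserve $R$.

Let $F=\{y:(1,y)\in R\}$ and $G=\{y:(y,0)\in R\}$. Both absorb $B$. Every element of $B$ has an $R$-predecessor and an $R$-successor in $B^\circ$. So the displayed identities show that $F$ is a filter and $G$ is an ideal. Since $R$ is transitive and $(1,0)\notin R$, they form a plain link, whose lists have cost at most $\delta$. Finally, $p$ preserves $R$, so $p(a')\in F$ and $p(b')\in G$. The claim follows from the hypothesis of the lemma. $\Box$

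\medskip\noindent{\bf Claim 2:} There is a constant $c'$ such that every chain has cost at most $c'\varepsilon$.

\noindent{\bf Proof of Claim 2:}
Apply Theorem \ref{simon} to the monoid of binary relations on $A$. Each vertex of the factorization tree corresponds to a subchain. By $(\dagger)$, a leaf has cost at most $\kappa$. A vertex with two children has cost at most the sum of their costs.

Consider a vertex with at least three children, all with the idempotent relation $R$. The subchain formed by all children but the first and last also has relation $R$, and the two projections of $R$ are equal. Suppose $\sigma$ satisfies the relations of the first and last children but not that of the whole subchain. Then its values at the ends of the middle part form a pair $(a',b')$ as in Claim 1. So the cost of the vertex is at most the costs of two children plus $\alpha^2\varepsilon$. The height is bounded, so the claim follows. $\Box$

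\medskip
Let $\cX$ be a cylinder refuted by $L$. By (N2), we may assume that it prescribes at most $d$ values. By Lemma \ref{tree} and (N1), there is a pattern with at most $d$ marked vertices such that no realization has $\sigma^i\in\cX$ at all marked vertices. We may assume that every leaf is marked.

Call a vertex {\it key} if it is marked or has degree at least three. There are at most $2d$ key vertices, and they divide the tree into at most $2d$ paths. The inner vertices of each path, if there are any, form a chain.

Let $\sigma\in\cX$. Suppose it satisfies the relations of all these chains, and for each key vertex $i$ it agrees on $T_i$ with a member of $\cS[T_i]\cap\cX$. These members extend along the chains to a forbidden realization. So every $\sigma\in\cX$ fails one of these conditions. By Claim 2 and $(\dagger)$, $\mu(\cX)\le2dc'\varepsilon+2d\kappa$.
\end{proof}

\section{Cutting links}\label{sec:cut}

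We now set up the induction. Give each element $v$ of a system a set $X_v\subseteq A$ of {\it protected} values. A set $L$ is {\it safe} if $X_v\subseteq\Sol(L)_v$ for all $v\in L$. Subsets of safe sets are safe. The system has {\it rank $j$} if $|X_v|\ge j$ whenever $x(v)>0$. Consider the following statement.

\begin{quote}
${\rm S}(j)$: For all $K,\varepsilon>0$ there is an integer $\xi$ such that every system of rank $j$ with $x(V)\le K$ has a set $Z$ of size at most $\xi$ for which every safe subset of $V-Z$ is $\varepsilon$-tame.
\end{quote}

Throughout this section we assume ${\rm S}(j+1)$, and we consider systems of rank $j$.

\begin{lemma}\label{protect}
For every $\rho>0$ there is an integer $\xi$ with the following property. Let $\varepsilon>0$ and $V'\subseteq V$ with $x(V')\le\rho\varepsilon$. Suppose each $v\in V'$ of positive weight has a value $a_v\notin X_v$ with $\mu(\sigma_v=a_v)>\varepsilon$. Then there is a set $Z$ of size at most $\xi$ such that every safe subset of $V'-Z$ is $\varepsilon$-tame.
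\end{lemma}

\begin{proof}
By scaling, assume $\varepsilon=1$. Form a new system by setting $U_v=A$ and $x(v)=0$ outside $V'$, and by protecting the values $a_v$ in addition. It has rank $j+1$, and no cost has decreased. Let $Z$ consist of the set given by ${\rm S}(j+1)$ and the elements of $V'$ of weight greater than one.

It suffices to show that every safe $L\subseteq V'-Z$ is safe in the new system. Let $L$ be a minimal counterexample. Then $a_v\notin\Sol(L)_v$ for some $v\in L$, and $L-\{v\}$ is $1$-tame. If $a_v\notin U_v$, then $\mu(\sigma_v=a_v)\le x(v)\le1$. Otherwise $L-\{v\}$ refutes $\sigma_v=a_v$, so again this cylinder has cost at most one. Both contradict the choice of $a_v$.
\end{proof}

In the rest of this section, $D=d+4$.

\begin{lemma}\label{one cut}
For every $K_1>0$ there is an integer $\xi$ with the following property. Let $t$ be a clock, and let $\theta$ be a real number that is not a time and satisfies $\Psi_\theta(V)\le K_1$. Then there is a set $Z$ of size at most $\xi$ such that no plain link over a safe subset of $V-Z$ has a trace $(u,B,\bar F,v,B',\bar G)$ with
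$$m(u,B)\le\frac{\dist_\theta(u)}{2D},\qquad m(v,B')\le\frac{\dist_\theta(v)}{2D},\qquad t(u,\bar F)<\theta<t(v,A-\bar G).$$
\end{lemma}

\begin{proof}
A {\it scale} is a number $2^i$ with $i\in\mathbb Z$. Fix a scale $\eta\le1/(4\alpha^{D+2})$. For a scale $r$, let $V_r$ be the set of $v$ having a critical pair $(v,B)$ with $X_v\subseteq B$ and $m(v,B)\le r$. Summing geometric series gives
$$\sum_r x(V_r)/r\le2K_1.$$
Call $r$ {\it heavy} if $x(V_r)>\eta r$. There are at most $h=\lceil2K_1/\eta\rceil$ heavy scales.

\medskip\noindent{\bf Claim 1:} There is a set $Z$, of size bounded in terms of $K_1$, such that for every scale $r$, every safe subset of $V_r-Z$ is $\eta r$-tame.

\noindent{\bf Proof of Claim 1:}
Nothing needs to be deleted for a scale that is not heavy. Let $r$ be heavy, and choose a scale $r'$ that is not heavy with $2^{-h}\eta r\le r'\le\eta r$. Change the weights of the elements of $V_{r'}$ to zero. This keeps the rank, and lowers each finite cost by at most $\eta r'\le r'/(2\alpha)$.

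Each $v\in V_r-V_{r'}$ has a set $B\supseteq X_v$ with $m(v,B)>r'$. So some value outside $X_v$ has original cost greater than $r'/\alpha$, and new cost greater than $r'/(2\alpha)$. Moreover, $x(V_r)\le2K_1r\le2^{h+1}K_1r'/\eta$. Apply Lemma \ref{protect} to the new weights, with $V'=V_r$ and $\varepsilon=r'/(2\alpha)$. After a bounded number of deletions, the safe subsets of $V_r$ are $\varepsilon$-tame for the new weights. Hence they are $r'$-tame for the original weights. Take the union of the deleted sets over the heavy scales. $\Box$

\medskip
Suppose a link as in the statement exists over a safe set $L\subseteq V-Z$. It crosses $\theta$, since each exit is disjoint from its ideal. Apply Lemma \ref{local} with $q=2$ and $\delta=\infty$, and let $\Pi$ be the resulting piece. By Statement 3, $\Lambda\ne\emptyset$.

For $z\in\Lambda$, put $B_z=\Sol(\Pi)_z$. The pair $(\pi(z),B_z)$ is critical by Statement 1. Since $L$ is safe, $X_{\pi(z)}\subseteq B_z$. Let $r$ be the least scale that is at least all the costs $m(z,B_z)$. Then $\pi(\Lambda)$ is a safe subset of $V_r-Z$, so it is $\eta r$-tame. Therefore each $z\in\Lambda$ satisfies
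$$m(z,B_z)\le\beta(\Pi)\le2\alpha^{D+2}\eta r\le r/2.$$
This contradicts the choice of $r$.
\end{proof}

\begin{lemma}\label{all cuts}
For all $K,\varepsilon>0$ there are $0<\delta\le\varepsilon$ and an integer $\xi$ with the following property. If $x(V)\le K$, then there is a set $Z$ of size at most $\xi$ such that, for every safe $L\subseteq V-Z$,
\begin{enumerate}
\item $L$ has a $\delta$-regular partition, and
\item every plain link over $L$ whose lists each have cost at most $\delta$ has cost at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the following.
\begin{itemize}
\item $\ell_2=\varepsilon/(96sD)$, and $\delta_2,\gamma_2$ are given by Lemma \ref{landmarks} for $K,\ell_2$ and $q=2$.
\item $\ell_1=\min\{\ell_2,\delta_2\}$, and $\delta_1,\gamma_1$ are given by Lemma \ref{landmarks} for $K,\ell_1$ and $q=2$.
\item $\delta=\min\{\varepsilon,\delta_1,\delta_2\}$ and $K_1=48Ds^2K/\varepsilon$.
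\end{itemize}

Let $V'$ be the set of $v$ having a value $a\notin X_v$ with $\mu(\sigma_v=a)>\delta/\alpha$. Lemma \ref{protect} gives a set $Z_0$ of bounded size such that the safe subsets of $V'-Z_0$ are $\delta$-tame. For safe $L\subseteq V-Z_0$, the partition $(L-V',L\cap V')$ is $\delta$-regular. So Statement 1 holds for every $Z\supseteq Z_0$.

Give a trace $(u,B,\bar F,v,B',\bar G)$ the weight $x(u)x(v)$. Let $\Phi(Z)$ be the total weight of the distinct traces of plain links over safe subsets of $V-Z$. Then $0\le\Phi(Z)\le s^4K^2$, and enlarging $Z$ creates no new traces. It suffices to prove the following claim and apply it repeatedly.

\medskip\noindent{\bf Claim 1:} If $Z\supseteq Z_0$ violates Statement 2, then adding a bounded number of elements to $Z$ decreases $\Phi(Z)$ by at least $\gamma_1\gamma_2/2$.

\noindent{\bf Proof of Claim 1:}
Take a violating link, from a filter $F$ at $u$ to an ideal $G$ at $v$, in a piece $\Pi$ over $L$. Define a clock by
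$$t(w,S)=\min\{\varepsilon,\ \mu(\sigma_{\pi(u)}\in\bar F,\ \sigma_w\notin S)\}.$$
Then $t_p(u,F)=0$ and $t_p(v,A-G)=\varepsilon$.

Enlarge $\Bot$ to $\{\phi\in\Sol(\Pi):\phi_v\in G\}$. The link remains a link. Apply Lemma \ref{landmarks} to the interval $[0,\ell_1]$. If $z$ is a landmark witnessed by $B,P,Q$, then $Q$ contains the image of $G$. So there is a plain link from $(z,B,P)$ to $(v,B_v,G)$, where $m(z,B)\le\ell_1$ and $t_p(z,P)\le\ell_1$. These nodes $z$ have weight at least $\gamma_1$.

We apply the same argument in reverse to each of the new links. To reverse a frame, exchange $\vee$ with $\wedge$, exchange $\Top$ with $\Bot$, and exchange the first two arguments of $M$. This exchanges filters and ideals. Use the clock $(w,S)\mapsto-t(w,A-S)$ and the interval $[-\varepsilon,-\varepsilon+\ell_2]$. For each $z$, we obtain nodes $z'$ of weight at least $\gamma_2$, each with a plain link from $(z,B,P)$ to some $(z',B',Q')$, where
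$$m(z',B')\le\ell_2\qquad\text{and}\qquad t_p(z',A-Q')\ge\varepsilon-\ell_2.$$
The distinct traces of these links have total weight at least $\gamma_1\gamma_2$, and all are counted in $\Phi(Z)$.

Choose $\theta$ uniformly in $(\varepsilon/3,2\varepsilon/3)$. By (\ref{average}), $\Psi_\theta(V)\le K_1$ with probability at least $3/4$. Each of our traces satisfies the third inequality of Lemma \ref{one cut}. It fails each of the first two with probability at most $12sD\ell_2/\varepsilon=1/8$. So there is a $\theta$, not a time, for which $\Psi_\theta(V)\le K_1$ and traces of total weight at least $\gamma_1\gamma_2/2$ satisfy all three inequalities. Adding the set given by Lemma \ref{one cut} to $Z$ destroys these traces. $\Box$
\end{proof}

\section{Fractional Erd\H{o}s-P\'osa property}\label{sec:final}

We first complete the induction and deduce Theorem \ref{rooted}.

\begin{lemma}\label{induction}
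Statement ${\rm S}(0)$ holds.
\end{lemma}

\begin{proof}
In a system of rank $\alpha+1$ all weights are zero, so ${\rm S}(\alpha+1)$ holds. Assume ${\rm S}(j+1)$, and let $c$ be the constant of Lemma \ref{reduce}. Apply Lemma \ref{all cuts} with $\varepsilon/c$ in place of $\varepsilon$, and then apply Lemma \ref{reduce}. This gives ${\rm S}(j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rooted}]
Let $r\ge1$ bound the arities of the relations of $H$. Let $A$ be the $r$-th power of the domain, on which the near-unanimity polymorphism acts coordinatewise.

Let $V$ consist of the constraints and the variables of $I$. An assignment gives each constraint the tuple of values of its scope, and gives each variable its value. Pad these to length $r$ by repeating the last entry. The resulting members of $A^V$ form a subuniverse $\cR$. For a constraint $v$, let $U_v$ be its padded relation and keep its weight. For a variable $v$, let $U_v=A$ and $x(v)=0$. Protect no values, so that every set is safe.

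By Lemma \ref{induction}, $V-Z$ is $\frac12$-tame for some set $Z$ whose size is bounded in terms of $H$ and $K$. We may discard the variables from $Z$. A partial assignment defines a cylinder. If it does not extend to a solution of $I-Z$, then this cylinder is refuted by a set of constraints of weight at most $1/2$.
\end{proof}

For necessity we use a known alternative from universal algebra. A polymorphism $f$ is {\it idempotent} if $f(a,\dots,a)=a$ for all $a$. Call a relation {\it invariant} if it is preserved by all idempotent polymorphisms of $H$.

\begin{theorem}\label{alternative}
If $H$ has no near-unanimity polymorphism, then one of the following holds.
\begin{enumerate}
\item There are subsets $\emptyset\ne C\subsetneq B$ of the domain such that $B^k-(B-C)^k$ is invariant for every $k$.
\item There are an invariant subset $B$, a nonzero finite vector space $W$ over a prime field $\mathbb F$, and a surjection $h:B\to W$ with the following property. Every idempotent polymorphism $f$ satisfies $h(f(y_1,\dots,y_k))=\sum_i r_i(h(y_i))$ on $B$, for some linear maps $r_i$ whose sum is the identity.
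\end{enumerate}
\end{theorem}

\begin{proof}
Consider the algebra of idempotent polymorphisms. If Statement 1 fails, then it has a cube term \cite{mmm}. A variety with a cube term is congruence modular, and has a near-unanimity term if it is congruence distributive \cite{bimmvw}. So the variety generated by our algebra is modular and not distributive. Hence it is not meet-semidistributive, and admits the unary or affine type \cite[Theorem 9.10]{hm}. By \cite[Proposition 3.1]{val} and \cite{sz}, a quotient of a subalgebra is then term equivalent to a two-element set or to the idempotent reduct of a simple module. This gives Statement 2.
\end{proof}

The first case below uses the relations behind the reduction from hypergraph vertex cover in \cite{dkm}.

\begin{lemma}\label{necessary}
If $H$ is a core with no near-unanimity polymorphism, then $H$ has instances with bounded $\nu^*$ and arbitrarily large $\tau$.
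\end{lemma}

\begin{proof}
\noindent{\bf Claim 1:} There are $0<c\le1/2$ and an element $a$ such that, for all large $m$, there is an invariant $m$-ary relation $R$ with the following properties.
\begin{itemize}
\item[(i)] For every set of at most $cm$ coordinates, some tuple of $R$ equals $a$ on that set.
\item[(ii)] Every tuple of $R$ differs from $a$ in at least $cm$ coordinates.
\end{itemize}

\noindent{\bf Proof of Claim 1:}
In the first case of Theorem \ref{alternative}, take $a\in B-C$ and $c=1/2$. Let $R$ consist of the tuples in $B^m$ with at most $m/2$ entries outside $C$. This is an intersection of the given invariant relations, with $k=\lfloor m/2\rfloor+1$.

In the second case, take $a$ with $h(a)=0$, and put $k=\lfloor m/2\rfloor$. Call a vector {\it sparse} if it has at most $cm$ nonzero entries. For small $c$ and large $m$, there are at most $|\mathbb F|^{m/3}$ sparse vectors in $\mathbb F^m$ and at most $|W|^{m/3}$ in $W^m$. By the union bound, some $k\times m$ matrix $E$ over $\mathbb F$ has no sparse nontrivial combination of its rows. By counting, some $b\in W^k$ is not the image under $E$ of a sparse vector.

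Let $R=\{y\in B^m:E\,h(y)=b\}$. It is invariant, and (ii) holds by the choice of $b$. Deleting at most $cm$ columns of $E$ leaves a matrix of rank $k$, so (i) holds. $\Box$

\medskip
List the tuples of $R$ as $\rho^1,\dots,\rho^l$. Regard the power $H^l$ as an instance, and repeat each of its constraints $m$ times. Among its variables are $y_i=(\rho^1_i,\dots,\rho^l_i)$ for $1\le i\le m$, and $z_b=(b,\dots,b)$ for each element $b$ of $H$.

The solutions of this instance are the $l$-ary polymorphisms. Since $H$ is a core, each solution can be composed with an automorphism so that it sends $z_b$ to $b$ for all $b$. Call such a solution {\it normalized}. The values of normalized solutions on $(y_1,\dots,y_m)$ are exactly the tuples of $R$, because $R$ is invariant and the projections are solutions.

For each $i$, add a group of constraints forming a copy of $H$, in which $a$ is represented by $y_i$ and each $b\ne a$ by $z_b$. Every endomorphism of $H$ is a bijection. So a normalized solution satisfies this group exactly when it sends $y_i$ to $a$. Call the resulting instance $I$.

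Deleting fewer than $cm$ constraints leaves a copy of each constraint of $H^l$, and affects fewer than $cm$ groups. By (ii), $\tau(I)\ge cm$. By (i), every obstruction meets more than $cm$ groups. So giving weight $1/(cm)$ to each constraint in a group gives every obstruction weight at least one. Hence $\nu^*(I)\le e/c$, where $e$ is the total number of tuples in the relations of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $H$ is a core. If it has no near-unanimity polymorphism, apply Lemma \ref{necessary}.

Suppose it has one, and let $\nu^*(I)<k$. By linear programming duality, the constraints have nonnegative weights of sum less than $k$ under which every obstruction has weight at least one. Apply Theorem \ref{rooted} with $K=k$ to the empty partial assignment. It gives a set $Z$, of size bounded in terms of $H$ and $k$, such that $I-Z$ is satisfiable.
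\end{pro} 

\end{document}
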